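\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\Prism}{\widehat\Delta}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\TF}{\mathrm{TF}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\Od}{\mathrm{Od}}
\newcommand{\m}{\underline}
\newcommand{\mpi}{\underline\pi}
\newcommand{\cov}[1]{\mathsf P_{#1}}
\newcommand{\slice}[1]{\mathsf P^{#1}_{#1}}
\newcommand{\sq}[1]{[#1]_\lambda}
\newcommand{\br}[1]{\{#1\}_\lambda}
\DeclareMathOperator{\tr}{tr}
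\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Slices of topological Hochschild homology beyond perfectoid rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sulyma computed the regular slice filtration of $\THH(R;\Z_p)$ for perfectoid $R$, with respect to the $p$-subgroups of the circle. We compute it for every quasiregular semiperfectoid ring and all finite subgroups. The odd slices vanish, and the even slices are $RO(\T)$-graded suspensions of Mackey functors built from iterated Nygaard filtrations. The slice tower satisfies quasisyntomic descent, which gives the slice analogue of the Bhatt--Morrow--Scholze filtration that Hill asked about. We also give a formula for the slices of an arbitrary $\T$-spectrum, apply it to rings of integers, and determine when Sulyma's periodicity extends to imperfect prisms. The main arithmetic input is a surjectivity property of the divided Frobenius, which also shows that $\TR^r$ of a quasiregular semiperfectoid ring is even.
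\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bhatt, Morrow and Scholze \cite{BMS} filter the topological Hochschild homology of a quasisyntomic ring by descent. Such a ring is covered by quasiregular semiperfectoid (qrsp) rings. For these $\THH(-;\Z_p)$ is even, and the double-speed Postnikov towers glue. The construction uses only the Borel action of the circle group $\T$.

But $\THH$ is also genuinely equivariant for the finite subgroups $C_m\le\T$, and genuine spectra have a second analogue of the Postnikov tower: the regular slice tower \cite{HHR,Ullman}, with covers $\cov j$ and slices $\slice j$. Hill asked what the construction of \cite{BMS} produces when it is run with this tower; see \cite[\S1]{Sul20}.

Sulyma found the slice tower in the perfectoid case. Let $\lambda^i$ be the character $z\mapsto z^i$ of $\T$. For $n\in\Z$ put $\sq n=(\lambda^n-\lambda^0)/(\lambda-\lambda^0)$ and $\br n=\lambda\sq n$, so that for $n\ge0$
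\[ \sq n=\lambda^0+\dots+\lambda^{n-1},\qquad \br n=\lambda^1+\dots+\lambda^n. \]
A Mackey functor $\m M$ has a subfunctor $\tr_n\m M$ and a quotient $\res_n\m M$, with values
\[ (\tr_n\m M)(C_m)=\im\big(\m M(C_{(m,n)})\to\m M(C_m)\big),\qquad
(\res_n\m M)(C_m)=\im\big(\m M(C_m)\to\m M(C_{(m,n)})\big). \]
The main theorem of \cite{Sul20} says that for $R$ perfectoid and $n\ge0$, on the $p$-subgroups of $\T$,
\begin{equation}\label{eq:sulyma}
\cov{2n}\THH(R;\Z_p)=\Sigma^{\sq n}\THH(R;\Z_p),\qquad
\slice{2n}\THH(R;\Z_p)=\Sigma^{\br n}\tr_n\m W(R).
\end{equation}
Descent requires the slice tower of all qrsp rings, where the B\"okstedt periodicity underlying \eqref{eq:sulyma} is not available. This is our first result. For a virtual representation $V$, write $\tau_{\ge V}X=\Sigma^V\tau_{\ge0}\Sigma^{-V}X$.

\begin{theorem}\label{thm:qrsp}
Let $S$ be a qrsp ring and $X=\THH(S;\Z_p)$. For every $n\in\Z$, and on all finite subgroups of $\T$,
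\[ \cov{2n-1}X=\cov{2n}X=\tau_{\ge\sq n}X. \]
Thus the odd slices vanish. The even slices are
\[ \slice{2n}X=\Sigma^{\br n}\tr_n\mpi_{\br n}X=\Sigma^{\sq n}\res_n\mpi_{\sq n}X. \]
\end{theorem}

The periodic form \eqref{eq:sulyma} holds, as modules, only when $S$ is perfectoid (Corollary \ref{cor:converse}).

These Mackey functors have a prismatic description. Let $\Prism=\TP_0(S;\Z_p)$, with its Nygaard filtration $\cN^{\ge d}$ and divided Frobenii $\phi_d\colon\cN^{\ge d}\to\Prism$. Define ideals
\[ \cN^{(d_0)}=\cN^{\ge d_0},\qquad
\cN^{(d_0,\dots,d_r)}=\{x\in\cN^{\ge d_r}\mid\phi_{d_r}(x)\in\cN^{(d_0,\dots,d_{r-1})}\}, \]
and, with $\{k\}$ denoting the Breuil--Kisin twist, put
\[ \cW_s^k(S)=\frac{\cN^{(p^sk,\,\dots,\,pk,\,k)}}{\cN^{(p^sk+1,\,\dots,\,pk+1,\,k+1)}}\{k\}. \]

\begin{theorem}\label{thm:descent}
Let $n\ge0$ and $m\ge1$, and write $(m,n)=p^sm'$ with $p\nmid m'$.
\begin{enumerate}
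\item[(a)] For $S$ qrsp, the value of $\tr_n\mpi_{\br n}\THH(S;\Z_p)$ at $C_m$ is naturally $\prod_{e\mid m'}\cW_s^{n/(ep^s)}(S)$.
\item[(b)] The functor $S\mapsto\cov{2n}\THH(S;\Z_p)$ is a quasisyntomic sheaf on qrsp rings. For every quasisyntomic ring $B$ it defines a complete filtration $\Fil^\bullet$ of the genuine spectrum $\THH(B;\Z_p)=\Fil^0$. The underlying filtration is that of \cite{BMS}, and
\[ \big(\Sigma^{-\br n}\Fil^n/\Fil^{n+1}\big)^{C_m}\simeq\prod_{e\mid m'}R\Gamma_{\mathrm{qsyn}}\big(B,\cW_s^{n/(ep^s)}\big). \]
\end{enumerate}
\end{theorem}

For perfectoid $S$ each factor in (a) is $W_{s+1}(S)$, so the product is a group of big Witt vectors, as anticipated in \cite[\S1.1]{Sul20}.

Next consider $X^h=F(E\T_+,X)$ and $X^t=\widetilde{E\T}\otimes X^h$, which give $\TC^-$ and $\TP$. Their slices were left for future work in \cite{Sul20}, and are again named as a goal in the introduction of \cite{Sul26}. Let $\xi$ be a distinguished element coming from a perfectoid ring mapping to $S$.

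\begin{theorem}\label{thm:borel}
Theorem \ref{thm:qrsp} also holds for $\widetilde{E\T}\otimes X$. Suppose that the elements $\phi^s(\xi)$, $s\ge1$, are nonzerodivisors in $\Prism$. Then it holds for $X^h$ and $X^t$ as well. For $1\le i\le n$, the images of $\cov{2n}$ in $\TC^-_{2i}(S;\Z_p)$ and $\TP_{2i}(S;\Z_p)$ are then
\[ \kappa\,\cN^{\ge n}\Prism\{i\}\quad\text{and}\quad\kappa\,\Prism\{i\},\qquad\text{where }
\kappa=\prod_{s\ge1}\phi^s(\xi)^{\max(\lceil n/p^s\rceil-i,\,0)}. \]
The hypothesis is satisfied by $p$-torsionfree rings and by $\F_p$-algebras. On each of these two classes, $\cov{2n}X^h$ and $\cov{2n}X^t$ are quasisyntomic sheaves.
\end{theorem}

When $i=1$ and $\phi(\xi)=[p]_q$, the element $\kappa$ is a unit multiple of $[n-1]_q!$. So the $q$-factorial filtration of \cite{Sul20} becomes a product of a $q$-factorial and the Nygaard filtration.

Our other results concern spectra which need not be even. For a set $D$ of positive integers, define a subfunctor $\Gamma_D\m M\subseteq\m M$ recursively. With $e$ running over the proper divisors of $m$, put
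\[ \Gamma_D\m M(C_m)=\begin{cases}
\sum_e\tr_{C_e}^{C_m}\Gamma_D\m M(C_e)&m\in D,\\[.3em]
\{x\mid\res^{C_m}_{C_e}x\in\Gamma_D\m M(C_e)\text{ for all }e\}&m\notin D.
\end{cases} \]
Let $\Ev_j$ and $\Od_j$ be the sets of $m$ for which $\lceil j/m\rceil$ is even and odd, respectively. Integers denote trivial \emph{real} representations, so that $\lambda^0=2$. Put
\[ V_j=\sq{\lceil j/2\rceil}-1,\qquad V'_j=\sq j-\sq{\lceil j/2\rceil}. \]

\begin{theorem}\label{thm:general}
Let $X$ be any $\T$-spectrum which is genuine for the finite subgroups, for instance $\THH$ of any ring spectrum. For all $j\in\Z$,
\[ \cov jX=\fib\big(\tau_{\ge V_j}X\to\Sigma^{V_j}(\mpi_{V_j}X/\Gamma_{\Ev_j}\mpi_{V_j}X)\big), \]
and the same holds with $(V'_j,\Od_j)$ in place of $(V_j,\Ev_j)$. There is an exact triangle
\[ \Sigma^{V_{j+1}}\frac{\Gamma_{\Ev_j\cap\Ev_{j+1}}\mpi_{V_{j+1}}X}{\Gamma_{\Ev_{j+1}}\mpi_{V_{j+1}}X}
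\longrightarrow\slice jX\longrightarrow
\Sigma^{V'_j}\frac{\Gamma_{\Od_j}\mpi_{V'_j}X}{\Gamma_{\Od_j\cup\Od_{j+1}}\mpi_{V'_j}X}. \]
For $j$ odd the third term is zero. For $j$ even the first term is zero on subgroups of odd order.
\end{theorem}

This is a formal relation between the slice and Postnikov filtrations of the kind requested in \cite[\S6]{Sul20}. For $C_p$, such formulas are due to Hill--Yarnall \cite[Theorem C]{HY}. Wilson \cite{Wilson} gives a general procedure for finite groups and works out $C_4$.

Rings of integers behave in the opposite way to qrsp rings: the relevant representations are odd-dimensional. For $j\ge1$ put $U_j=V'_j+1=1+\sum_{j/2\le i<j}\lambda^i$.

\begin{theorem}\label{thm:number}
Let $K$ be a number field of degree $g$ and discriminant $\delta$, and let $X=\THH(\cO_K)$, without completion. For $j\ge1$,
\[ \cov jX=\tau_{\ge U_j}X,\qquad\slice jX=\Sigma^{U_{j+1}-2}\m M_j \]
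for a Mackey functor $\m M_j$. Put $h=(m,j)$ and $k=j/h$. If $k$ is even, then $\m M_j(C_m)=0$. If $k$ is odd, then $\m M_j(C_m)$ is $\pi^{C_h}_{U_j}X$, taken modulo the transfer from $C_{h/2}$ when $h$ is even, and its order is
\[ \prod_{c\mid h,\ c\text{ even}}2^g\ \cdot\prod_{c\mid h,\ c\text{ odd}}|\delta|\left(\frac{c(ck+1)}2\right)^g. \]
\end{theorem}

Finally, Sulyma conjectured that his results extend to general prisms, with $\THH$ taken relative to a spherical lift \cite[\S3.3]{Sul20}. Definition \ref{def:realize} axiomatizes such a spectrum $E$; the basic example is $\THH(\cO/\mathbb S[z];\Z_p)$ for a Breuil--Kisin prism. There are two natural genuine structures on $E$, and the answer depends on which is meant. Call a connective genuine ring spectrum $X$ \emph{slice periodic} if $\cov{2n-1}X=\cov{2n}X\simeq\Sigma^{\sq n}X$ as $X$-modules for all $n\ge1$.

\begin{theorem}\label{thm:prisms}
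Let $E$ realize the oriented prism $(A,\xi)$.
\begin{enumerate}
\item[(a)] The spectrum $\tau_{\ge0}E^h$ is slice periodic if and only if every $\phi^s(\xi)$ is a nonzerodivisor. In that case its $2n$-slice is $\Sigma^{\br n}\tr_n\m W$ for $n\ge0$, where $\m W=\mpi_0E^h$ has $\m W(C_{p^r})=A/\xi\phi(\xi)\cdots\phi^r(\xi)$.
\item[(b)] The genuine $p$-cyclotomic spectrum attached to $E$ is slice periodic, on the $p$-subgroups, if and only if $A$ is perfect.
\end{enumerate}
\end{theorem}

\subsection{Parity and the Frobenius}
By \cite{HY}, slice connectivity is measured on geometric fixed points by the function $m\mapsto\lceil j/m\rceil$. Its parity varies with $m$, so it is usually not the dimension function of a representation of $\T$. After rounding to either parity, it is. Hence $\cov j$ differs from a twisted Postnikov cover by a single Mackey functor, and Theorem \ref{thm:qrsp} reduces to the vanishing of $\mpi_{\sq n-1}\THH(S;\Z_p)$. We deduce this vanishing from the identity
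\[ \Prism=\phi_i(\cN^{\ge i})+\cN^{\ge p(i+1)}+\phi(\xi)\Prism. \]
The factor $p$ in the middle term matches the rate at which the fixed spaces of $\sq n$ shrink.

The same argument shows that $\TR^r(S;\Z_p)$ is even for every qrsp ring $S$. To our knowledge this was known only in characteristic $p$ \cite{DR,And} and quasisyntomic-locally \cite{And}. For perfectoid rings and smooth algebras over them, $RO(\T)$-graded groups are computed in \cite{AG,Sul22,Sul26,Zhang}.

Several of our tools are borrowed. Iterated Nygaard filtrations, and their relation to the homotopy fixed points of $\TR^r$, appear in work of Andriopoulos \cite{And} and, with representation gradings, of Sulyma \cite{Sul26}. The reduction to monoid algebras through Andr\'e's lemma is the method of Bhatt--Scholze \cite[\S\S12, 14]{BS}; see also \cite{DR}. The order formula behind Theorem \ref{thm:number} is modelled on that of Angeltveit--Gerhardt--Hesselholt \cite{AGH}, who treat $\Z$ in degrees $*-V$ with $V$ an actual representation.

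\subsection{Overview}
Part \ref{part:background} records the results that we quote. In \S\ref{sec:rog} we compute the $RO(\T)$-graded groups that we need, and in \S\ref{sec:slices} we prove the theorems above. In \S\ref{sec:questions} we list what remains open.

\part{Background}\label{part:background}

\section{Homotopical background}\label{sec:htpy}

\subsection{Cyclonic spectra and covers}\label{sub:covers}
A \emph{cyclonic spectrum} is a $\T$-spectrum genuine for the finite subgroups. Its homotopy Mackey functors have trivial Weyl actions, since $\T$ is connected. We identify a Mackey functor with its Eilenberg--Mac~Lane spectrum. With $\cP$ the family of proper subgroups of $C_m$, define $\Phi^m$ and $\Psi^m$ by the exact triangles
\[ (E\cP_+\otimes X)^{C_m}\to X^{C_m}\to\Phi^mX,\qquad
\Psi^mX\to X^{C_m}\to F(E\cP_+,X)^{C_m}. \]
For a function $\nu\colon\Z_{>0}\to\Z$, write $X\ge\nu$ if $\pi_k\Phi^mX=0$ for all $m$ and all $k<\nu(m)$. Write $X<\nu$ if $\pi_k\Psi^mX=0$ for all $m$ and all $k\ge\nu(m)$. In inequalities, a virtual representation $V$ stands for its dimension function $V(m)=\dim_{\mathbb R}V^{C_m}$. For example,
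\[ \sq n(m)=2\lceil n/m\rceil,\qquad\br n(m)=2\lfloor n/m\rfloor. \]
The following is standard; compare \cite[\S1]{Wilson}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] $X\ge\nu$ if and only if $\Sigma^VX\ge\nu+V$, and likewise for $<$.
\item[(b)] $X\ge0$ if and only if $\mpi_kX=0$ for $k<0$. In this case $\pi_0\Phi^mX$ is $\pi_0^{C_m}X$ modulo transfers from proper subgroups.
\item[(c)] $X<1$ if and only if $\mpi_kX=0$ for $k>0$. In this case $\pi_0\Psi^mX\subseteq\pi_0^{C_m}X$ is the joint kernel of the restrictions to proper subgroups.
\item[(d)] If $Y\ge\nu$ and $Z<\nu$, the space of maps $Y\to Z$ is contractible. This holds for $G=\T$ and for spectra over any finite $G\le\T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $\widetilde{E\cP}\otimes S^V\simeq\widetilde{E\cP}\otimes S^{V(m)}$. Parts (b) and (c) follow by induction on $m$, because the terms involving $E\cP$ are respectively a colimit and a limit of fixed points for proper subgroups. For (d), filter $Y$ by the families $\{C_e\mid e\le m\}$. The spectrum of maps from the $m$th layer to $Z$ is $F(\Phi^mY,\Psi^mZ)^{h(G/C_m)}$, which lies in negative degrees.
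\end{proof}

A \emph{$\nu$-cover} of $X$ is a map $\tau_{\ge\nu}X\to X$ with source $\ge\nu$ and cofiber $<\nu$. By the lemma it is unique and functorial, and for $\nu=V$ it is $\Sigma^V\tau_{\ge0}\Sigma^{-V}X$.

Put $\nu_j(m)=\lceil j/m\rceil$. Hill and Yarnall \cite{HY} prove that a spectrum over a finite group is regular slice $j$-connective if and only if its geometric $H$-fixed points are $\lceil j/|H|\rceil$-connective for every subgroup $H$. So a $\nu_j$-cover restricts to $\cov j$ on every finite subgroup of $\T$. This is the meaning of $\cov jX$ in \cite{Sul20} and here. All of this applies equally with $m$ restricted to powers of $p$.

\begin{lemma}\label{lem:transfer}
Let $Y\ge0$ be cyclonic and let $h\mid m$. Suppose that $\Phi^eY$ is $2$-connective whenever $e\mid m$ and $e\nmid h$. Then the transfer $\pi_0^{C_h}Y\to\pi_0^{C_m}Y$ is an isomorphism.
\end{lemma}
\begin{proof}
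Let $\cF$ be the family of subgroups of $C_h$. Over $C_m$ we have $\widetilde{E\cF}\otimes Y\ge2$. Hence $\pi_0^{C_m}Y$ is $\pi_0$ of $(E\cF_+\otimes Y)^{C_m}=(Y^{C_h})_{h(C_m/C_h)}$. The Weyl action on $\pi_0^{C_h}Y$ is trivial.
\end{proof}

\subsection{Reconstruction from geometric fixed points}\label{sub:NS}
We regard $\Phi^eY$ as a cyclonic spectrum through $\T/C_e\cong\T$. If $Y$ is $p$-local and $p\nmid m'$, the idempotents of the Burnside ring of $C_{m'}$ give the usual splitting
\begin{equation}\label{eq:split}
\pi_*^{C_{p^rm'}}Y\cong\prod_{e\mid m'}\pi_*^{C_{p^r}}\Phi^eY.
\end{equation}
Write $Y_j$ for the Borel $\T$-spectrum $\Phi^{p^j}Y$. There are equivariant maps $\varphi\colon Y_{j+1}\to Y_j^{tC_p}$. If the $Y_j$ are bounded below, then by \cite[Corollary II.4.7]{NS}
\begin{equation}\label{eq:NS}
Y^{C_{p^r}}=\fib\Big(\prod_{j=0}^rY_j^{hC_{p^{r-j}}}\xrightarrow{\ \mathrm{can}-\varphi\ }\prod_{j=0}^{r-1}(Y_j^{tC_p})^{hC_{p^{r-j-1}}}\Big).
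\end{equation}
In particular $\Psi^{p^r}Y=\fib(Y_r\to Y_{r-1}^{tC_p})$ for $r\ge1$. If $Y_j$ is also $p$-complete, then $(Y_j^{tC_p})^{h\T}=Y_j^{t\T}$ by \cite[Lemma II.4.2]{NS}. When $X$ is $\THH$ of a ring, or its $p$-completion, we have $\Phi^e\Sigma^{-V}X=\Sigma^{-V^{C_e}}X$.

\section{Arithmetic background}\label{sec:arith}

\subsection{Perfectoid rings}\label{sub:perfd}
Let $R$ be perfectoid, $A=A_{\inf}(R)$ and $T=\THH(R;\Z_p)$. By \cite[Theorem 6.1, Propositions 6.2 and 6.3]{BMS}, there are a generator $\xi$ of $\ker(A\to R)$ and classes $\sigma,t$ of degrees $2,-2$ such that
\[ \pi_*T=R[\sigma],\quad\pi_*T^{h\T}=\frac{A[\sigma,t]}{\sigma t-\xi},\quad
\pi_*T^{t\T}=A[t^{\pm1}],\quad\pi_*T^{tC_p}=(A/\phi(\xi))[t^{\pm1}]. \]
The Frobenius $\varphi$ is $\phi$-semilinear, with $\varphi(\sigma)=t^{-1}$ and $\varphi(t)=\phi(\xi)t$. Hence the fiber of $T\to T^{tC_p}$ lies in degrees $\le-3$. For $s\ge1$, the element $\phi^s(\xi)$ is a unit multiple of $p$ modulo $\xi$.

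Since $T$ is even, complex representations have Thom classes, and $t$ is an Euler class of $\lambda$. The Frobenius takes an Euler class of $\lambda^e$ to one of $\lambda^{pe}$. So up to a unit, the Euler class of $\lambda^{p^r}$ is
\begin{equation}\label{eq:euler}
\phi(\xi)\phi^2(\xi)\cdots\phi^r(\xi)\,t.
\end{equation}
Let $E$ be a Borel $T$-module. The triangle $\T/C_{p^r+}\to S^0\to S^{\lambda^{p^r}}$ shows that $E^{hC_{p^r}}$ and $E^{tC_{p^r}}$ are the cofibers of \eqref{eq:euler} acting on $E^{h\T}$ and $E^{t\T}$.

\subsection{Quasiregular semiperfectoid rings}\label{sub:qrsp}
A $p$-complete ring $S$ with bounded $p$-power torsion is \emph{quasisyntomic} if $L_{S/\Z_p}$ has $p$-complete Tor-amplitude in $[-1,0]$. It is \emph{qrsp} if in addition it is a quotient of a perfectoid ring. Let $S$ be qrsp, let $R\to S$ be a map from a perfectoid ring, and put $X=\THH(S;\Z_p)$. We use three facts from \cite[Theorems 3.1, 7.1, 7.2 and Proposition 4.31]{BMS}.
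\begin{enumerate}
\item The $p$-completion of $L_{S/R}[-1]$ is a $p$-completely flat $S$-module $M$. The spectrum $X$ is even, and $\sigma$ acts injectively on $\pi_*X$. The group $\pi_{2i}X$ has a natural finite filtration whose graded pieces are the $p$-completed divided powers of $M$ of degrees $0,\dots,i$.
\item Put $\Prism=\pi_0X^{t\T}$ and $\Prism\{i\}=\pi_{2i}X^{t\T}=\Prism\,t^{-i}$. Then $\pi_{2i}X^{h\T}=\cN^{\ge i}t^{-i}$ for a complete filtration of $\Prism$ by ideals, with $\cN^{\ge i}/\cN^{\ge i+1}\cong\pi_{2i}X$. Moreover $\pi_0(\tau_{<2n}X)^{t\T}=\Prism/\cN^{\ge n}$.
\item The functors $S\mapsto\pi_{2i}\THH(S;\Z_p)$ are quasisyntomic sheaves of spectra on qrsp rings. Any sheaf on qrsp rings with values in a presentable $\infty$-category extends uniquely to quasisyntomic rings.
\end{enumerate}
Define $\phi_i\colon\cN^{\ge i}\to\Prism$ by $\varphi(xt^{-i})=\phi_i(x)t^{-i}$. It is $\phi$-semilinear, and $\phi_i=\phi(\xi)\phi_{i+1}$ on $\cN^{\ge i+1}$. A different choice of $R$ or $t$ multiplies $\phi_i$ by a unit, so the ideals $\cN^{(d_0,\dots,d_r)}$ do not depend on these choices.

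\subsection{Prisms}
\begin{definition}\label{def:realize}
A $p$-complete $p$-cyclotomic $\mathbb E_\infty$-ring $E$ \emph{realizes} the oriented prism $(A,\xi)$ if
\[ \pi_*E=(A/\xi)[\sigma],\qquad\pi_*E^{h\T}=A[\sigma,t]/(\sigma t-\xi), \]
where $t$ is an Euler class of $\lambda$, and if $\varphi\colon E^{h\T}\to E^{t\T}$ induces $\phi$ on $\pi_0=A$ and takes $\sigma$ to a unit.
\end{definition}

If $\cO$ is the ring of integers of a $p$-adic field, then $\THH(\cO/\mathbb S[z];\Z_p)$ realizes the Breuil--Kisin prism \cite[Proposition 11.10]{BMS}. For any $E$ as in the definition, $\varphi(t)$ is a unit multiple of $\phi(\xi)t$, so \eqref{eq:euler} and the statement following it remain valid.

\part{Results}

\section*{Notation}
For a virtual complex representation $\alpha$ we put $d_\alpha(m)=\dim_{\mathbb C}\alpha^{C_m}$, and abbreviate $d_\alpha(p^j)$ to $d_j$. We call $\alpha$ \emph{admissible} if
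\[ d_\alpha(pm)\ge\lfloor d_\alpha(m)/p\rfloor\quad\text{for all }m. \]
The representations $\sq n$ and $\br n$ are admissible, as is $k\sq{p^s}$ for $k\ge0$. If $\alpha$ is admissible, so are $\alpha+2$ and $\alpha^{C_e}$. Whenever $S$ is a qrsp ring, the letters $R,A,T,X,\Prism$ are as in \S\ref{sec:arith}, with $R\to S$ chosen surjective. We put $\mathfrak a=(p,\xi)\subseteq A$. Note that $\phi(\mathfrak a)\subseteq\mathfrak a$.

\section{\texorpdfstring{$RO(\T)$}{RO(T)} calculations}\label{sec:rog}

We first prove the surjectivity property of the divided Frobenius. We then apply it to qrsp rings in \S\ref{sub:computations}, and treat rings of integers in \S\ref{sub:number}.

\subsection{The divided Frobenius}

\begin{proposition}\label{prop:frobenius}
For every qrsp ring $S$ and every $i\in\Z$,
\[ \Prism=\phi_i(\cN^{\ge i})+\cN^{\ge p(i+1)}+\phi(\xi)\Prism. \]
\end{proposition}
\begin{proof}
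We may assume $i\ge0$. Put $n=p(i+1)$, and let $C(S)$ be the quotient of the left side by the right side. By \S\ref{sec:arith},
\[ C(S)=\coker\big(\pi_{2i}X\xrightarrow{\varphi}\pi_{2i}(\tau_{<2n}X)^{tC_p}\big). \]
It is an $A$-module, because $\phi$ is bijective on $A$. It is killed by $\xi^n$ and $\phi(\xi)$, hence by a power of $\mathfrak a$. So $C(S)=0$ if and only if $C(S)/\mathfrak a=0$.

\emph{Step 1: adjoining roots.} By Andr\'e's lemma \cite[Theorem 7.14]{BS}, there is a $p$-completely faithfully flat map $R\to R'$ of perfectoid rings such that every element of $R'$ has a compatible system of $p$-power roots. The completed base change $S'$ of $S$ is a qrsp quotient of $R'$.

By \S\ref{sub:qrsp}(1), the Nygaard graded pieces commute with this base change after derived reduction modulo $p$. Since $R\otimes_A^LA_{\inf}(R')=R'$, induction on $n$ gives
\[ \Prism_{S'}/(\cN^{\ge n},\mathfrak a)=\Prism_S/(\cN^{\ge n},\mathfrak a)\otimes_{R/p}R'/p. \]
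Also, $\pi_{2i}\THH(S';\Z_p)/p$ is generated over $R'$ by the image of $\pi_{2i}X$. Therefore $C(S')/\mathfrak a=C(S)/\mathfrak a\otimes_{R/p}R'/p$. By faithful flatness we may assume $R=R'$.

\emph{Step 2: a monoid algebra.} Let $J=\ker(R\to S)$, and let $\widetilde S$ be the $p$-completion of
\[ R[x_f^{1/p^\infty}\mid f\in J]/(x_f\mid f\in J)=R[\Pi], \]
where $\Pi$ is the pointed monoid of monomials. This ring is qrsp. A choice of roots of each $f$ gives a map $\widetilde S\to S$. On the modules $M$ of \S\ref{sub:qrsp}(1), it sends the class of $x_f$ to the class of $f\in J/J^2$. It is therefore surjective on $M$, hence on Nygaard graded pieces, hence on $\Prism/\cN^{\ge n}$. So $C(\widetilde S)\to C(S)$ is surjective, and it suffices to show $C(\widetilde S)=0$. From now on $X=\THH(\widetilde S;\Z_p)$.

\emph{Step 3: weights.} Let $\cB=\bigvee_b\cB_b$ be the cyclic bar construction of $\Pi$, graded by multidegrees $b\in\bigoplus_J\Z[1/p]_{\ge0}$. Then $X=(T\otimes\cB)^\wedge_p$, and its Frobenius is induced by that of $T$ and the homeomorphisms $\cB_a\cong\cB_{pa}^{C_p}$; see \cite[\S7]{HM} and \cite[\S IV.3]{NS}.

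The cotangent complex of $\F_p[\Pi]$ over $\F_p$ is free on the classes of the $x_f$, in degree $1$. Hence $\widetilde H_*(\cB;\F_p)=\mathrm{HH}_*(\F_p[\Pi]/\F_p)$ is free over $\F_p[\Pi]$ on the divided power monomials in classes of degree $2$ with the weights of the $x_f$. In weight $b$ it is one-dimensional, and lies in degree $2w(b)$, where $w(b)=\sum_f\lfloor b_f\rfloor$. Thus $\Sigma^\infty\cB_b$ is $p$-adically a sphere of dimension $2w(b)$.

We claim that for every Borel $C_p$-spectrum $E$ with finitely many nonzero homotopy groups, the map
\begin{equation}\label{eq:smith}
E^{tC_p}\otimes\cB_a\longrightarrow(E\otimes\cB_{pa})^{tC_p}
\end{equation}
is an equivalence. Write $\cB$ as the colimit of the cyclic bar constructions $\cB^{(l)}$ of the submonoids generated by the $x_f^{1/p^l}$. Each $\cB^{(l)}_{pa}$ is obtained from its fixed points $\cB^{(l)}_a$ by attaching finitely many free $C_p$-cells, so the claim holds for $\cB^{(l)}$. The $2$-periodic resolution of a truncated polynomial algebra shows that $\cB^{(l)}_b$ has homology only in degrees $\le\sum_{b_f\ne0}(2b_f+1)$, a bound independent of $l$. The Tate construction commutes with filtered colimits of uniformly bounded spectra, which proves the claim.

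Put $E_b=\tau_{<2n-2w(b)}T$. Then $\tau_{<2n}X$ is the $p$-completed sum of the spectra $(E_b\otimes\cB_b)^\wedge_p$, all of which lie in degrees $[0,2n)$. The Tate construction of a bounded below spectrum is unchanged by $p$-completion \cite[Lemma I.2.9]{NS}. Every weight is uniquely of the form $pa$, so \eqref{eq:smith} gives
\[ (\tau_{<2n}X)^{tC_p}=\bigoplus_aE_{pa}^{tC_p}\otimes\cB_a. \]
If $w(a)>i$, then $w(pa)\ge pw(a)\ge n$ and the $a$th summand is zero. If $w(a)\le i$, put $k=i-w(a)\ge0$. On $\pi_{2i}$, the Frobenius from weight $a$ to the $a$th summand is the composite
\[ \pi_{2k}T\longrightarrow\pi_{2k}T^{tC_p}\longrightarrow\pi_{2k}E_{pa}^{tC_p}. \]
The first map is bijective since $k\ge0$. The second is the quotient of $A/\phi(\xi)$ by a power of $\xi$. Hence $C(\widetilde S)=0$.
\end{proof}

\subsection{Computations for qrsp rings}\label{sub:computations}
Let $Y$ be a cyclonic spectrum whose geometric fixed points $Y_j$ are even, bounded below and $p$-complete. Fix $r\ge0$ and consider
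\[ \partial_Y\colon\prod_{j=0}^r\pi_0Y_j^{h\T}\to\prod_{j=0}^{r-1}\pi_0Y_j^{t\T},\qquad
\partial_Y(x)_j=\mathrm{can}(x_j)-\varphi(x_{j+1}). \]
Put $Y'=\Sigma^{-\lambda^{p^r}}Y$. The inclusion $S^0\to S^{\lambda^{p^r}}$ gives a map $Y'\to Y$.

\begin{lemma}\label{lem:tool}
If $\partial_Y$ is surjective, then $\pi_{-1}^{C_{p^r}}Y=0$. If $\partial_{Y'}$ is surjective, there is an exact sequence
\[ 0\to\ker\partial_{Y'}\to\ker\partial_Y\to\pi_0^{C_{p^r}}Y\to0. \]
\end{lemma}
\begin{proof}
Put $Z(Y)=(Y^{C_{p^r}})^{h(\T/C_{p^r})}$. There is an exact triangle $Z(Y')\to Z(Y)\to Y^{C_{p^r}}$. The spectra $Y_j^{h\T}$ and $Y_j^{t\T}$ are even, so \eqref{eq:NS} gives $\pi_0Z(Y)=\ker\partial_Y$ and $\pi_{-1}Z(Y)=\coker\partial_Y$.

By evenness each map $\mathrm{can}$ is injective on homotopy. So the even homotopy of $Z(Y)$ embeds in $\pi_*Y_r^{h\T}$ through the last coordinate, and similarly for $Y'$. The map $(Y'_r)^{h\T}\to Y_r^{h\T}$ is injective on homotopy, because its cofiber $Y_r$ is even. Hence $Z(Y')\to Z(Y)$ is injective on $\pi_0$ and $\pi_{-2}$. Both claims now follow from the long exact sequence.
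\end{proof}

\begin{theorem}\label{thm:vanishing}
Let $S$ be qrsp. Suppose that $\alpha$ is admissible, or that $S$ is perfectoid and $d_\alpha\ge0$. Then $\mpi_{\alpha-1}X=0$, and
\[ \pi_\alpha^{C_{p^r}}X\cong\cN^{(d_0,\dots,d_r)}/\cN^{(d_0+1,\dots,d_r+1)}. \]
If $\T$ acts trivially on $\alpha^{C_{p^r}}$, this isomorphism becomes natural in $S$ after twisting the right side by $\{d_r\}$. For perfectoid $S$ and $d_\alpha\ge0$, the group is $W_{r+1}(S)$.
\end{theorem}

Taking $\alpha=2i\ge0$ shows that $\TR^{r+1}(S;\Z_p)$ is even.

\begin{proof}
By \eqref{eq:split} it suffices to treat the groups $C_{p^r}$. Let $Y=\Sigma^{-\alpha}X$, and choose Thom classes $\theta_j$ generating the Borel $T$-modules $(\Sigma^{-\alpha}T)_j$. The linearized Frobenius
\[ (\Sigma^{-\alpha}T)_{j+1}\otimes_TT^{tC_p}\to(\Sigma^{-\alpha}T)_j^{tC_p} \]
is an equivalence. So $\varphi(\theta_{j+1})=u_jt^{d_{j+1}-d_j}\theta_j$ with $u_j\in A^\times$. In the bases $t^{-d_j}\theta_j$, the map $\partial_Y$ becomes
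\[ \partial\colon\prod_{j=0}^r\cN^{\ge d_j}\to\prod_{j=0}^{r-1}\Prism,\qquad
\partial(x)_j=x_j-u_j\phi_{d_{j+1}}(x_{j+1}). \]

We show that $\partial$ is surjective. In the perfectoid case this is clear, as $\phi_d$ is bijective for $d\ge0$. Suppose then that $\alpha$ is admissible. Let $a\in A$ act on the $j$th factors through $\phi^{-j}(a)$. This makes $\partial$ an $A$-linear map. Its source and target are derived $\mathfrak a$-complete by \S\ref{sub:qrsp}(2), since $\phi^{-j}(\mathfrak a)$ and $\mathfrak a$ have the same radical. By derived Nakayama it suffices to show that $Q=(\coker\partial)/\mathfrak a$ is zero.

Let $q_j\colon\Prism\to Q$ be the map from the $j$th factor, and put $q_{-1}=q_r=0$. Since $\phi(\xi)\in\mathfrak a\subseteq\phi^{-j}(\mathfrak a)$, each $q_j$ kills $\phi(\xi)\Prism$. For $0\le j\le r$ and $x\in\cN^{\ge d_j}$ we have
\begin{equation}\label{eq:relation}
q_j(x)=q_{j-1}\big(u_{j-1}\phi_{d_j}(x)\big),
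\end{equation}
where the right side is zero for $j=0$. As $\phi_{d_j}(\cN^{\ge d_j+1})\subseteq\phi(\xi)\Prism$, it follows that $q_j$ kills $\cN^{\ge d_j+1}$. By admissibility this ideal contains $\cN^{\ge p(d_{j+1}+1)}$.

Now suppose $q_{j+1}=0$. By \eqref{eq:relation}, $q_j$ also kills the $A$-submodule $\phi_{d_{j+1}}(\cN^{\ge d_{j+1}})$. Proposition \ref{prop:frobenius} gives $q_j=0$. Descending induction from $q_r=0$ shows that $Q=0$.

The same argument applies to $Y'$, for which $d_0,\dots,d_r$ are all increased by one. So both parts of Lemma \ref{lem:tool} apply. The last coordinate identifies $\ker\partial_Y$ with $\cN^{(d_0,\dots,d_r)}$. On that coordinate, $Y'\to Y$ is multiplication by an Euler class of $\lambda$. So the image of $\ker\partial_{Y'}$ is $\cN^{(d_0+1,\dots,d_r+1)}$.

If $\alpha^{C_{p^r}}$ is trivial, the last coordinate lies canonically in $\Prism\{d_r\}$, which gives naturality. For $S=R$ and $d_\alpha\ge0$, the ideal $\cN^{(d_0,\dots,d_r)}$ is generated by $\prod_j\phi^{j-r}(\xi)^{d_j}$. The quotient is then $A/\xi\phi^{-1}(\xi)\cdots\phi^{-r}(\xi)=W_{r+1}(R)$.
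\end{proof}

\subsection{Computations for rings of integers}\label{sub:number}
The following form of the Segal conjecture is known; compare \cite[\S5]{Mathew}. We include the usual argument because we need the bound.

\begin{lemma}\label{lem:segal}
Let $\cO$ be the ring of integers of a finite extension of $\Q_p$. The fiber of the Frobenius of $\THH(\cO;\Z_p)$ lies in degrees $\le-2$.
\end{lemma}
\begin{proof}
Let $k$ be the residue field. The ring $H=\THH(\mathbb S[z])=\bigoplus_wH_w$ has $H_0=\mathbb S$ and $H_w=\T/C_{w+}$ for $w\ge1$. Send $z$ to a uniformizer and put $F^w=(\THH(\cO)\otimes_HH_{\ge w})^\wedge_p$. The graded pieces of this filtration are $\THH(k)\otimes H_w$.

The map $z\colon H_w\to H_{w+1}$ is an equivalence of spectra for $w\ge1$, so the towers $H/H_{\ge w}$ and $H/z^w$ are pro-equivalent. Hence the filtration is complete. It stays complete after applying $(-)^{tC_p}$, because its terms are connective.

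The Frobenius maps $F^w$ to $(F^{pw})^{tC_p}$. For $p\nmid v$ the $C_p$-complex $H_v$ is finite and free, while $H_{pw}$ is $H_w$ with trivial $C_p$-action. So on graded pieces the Frobenius is that of $\THH(k)$ tensored with $H_w$. Its fiber lies in degrees $\le-3+1$.
\end{proof}

We also use the theorem of Lindenstrauss--Madsen \cite{LM}. For $i>0$, the group $\THH_{2i}(\cO_K)$ is zero, and $\THH_{2i-1}(\cO_K)$ is the inverse different modulo $i\cO_K$. The latter has order $|\delta|\,i^g$.

\begin{proposition}\label{prop:number}
Let $\alpha$ be a virtual complex representation, and fix $m$.
\begin{enumerate}
\item[(a)] If $d_\alpha(e)\ge0$ for all $e\mid m$, then $\pi_\alpha^{C_m}\THH(\cO_K)$ is torsionfree.
\item[(b)] If $d_\alpha(e)\ge1$ for all $e\mid m$, then $\pi_\alpha^{C_m}\THH(\cO_K)=0$ and
\[ \big|\pi_{\alpha-1}^{C_m}\THH(\cO_K)\big|=\prod_{e\mid m}|\delta|\,\big(d_\alpha(e)\,m/e\big)^g. \]
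\end{enumerate}
\end{proposition}
\begin{proof}
Let $Y=\Sigma^{-\alpha}\THH(\cO_K)$. Isotropy separation gives $Y^{C_m}$ a finite $\T/C_m$-equivariant filtration with layers $(\Phi^eY)_{hC_{m/e}}$ for $e\mid m$. So its homotopy groups are finitely generated, and they are finite outside the degrees $-2d_\alpha(e)$.

(a) We may complete at $p$. By \eqref{eq:split} we may then take $m=p^r$, and replace $\cO_K$ by a completion $\cO$. Let $Q$ be the cofiber of $\THH(\cO;\Z_p)\to\THH(\cO_{\mathbb C_p};\Z_p)$. It is even, since the map is injective on $\pi_0$ and the source has no other even homotopy. By Lemma \ref{lem:segal} and \S\ref{sub:perfd}, the fiber of the Frobenius of $Q$ lies in degrees $\le-1$.

Consequently, for $\Sigma^{-\alpha-2}Q$ all the maps $\varphi$ occurring in $\partial$ are bijective, and $\partial$ is surjective. Lemma \ref{lem:tool} gives $\pi_{\alpha+1}^{C_{p^r}}Q=0$. So $\pi_\alpha^{C_{p^r}}\THH(\cO;\Z_p)$ embeds in the corresponding group for $\cO_{\mathbb C_p}$. By Theorem \ref{thm:vanishing}, whose proof uses only $d_0,\dots,d_r$, that group is $W_{r+1}(\cO_{\mathbb C_p})$, which is torsionfree.

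(b) The even group is finite and torsionfree, hence zero. For the order we use an Euler characteristic. A Borel $\T$-spectrum $G$ sits in an exact triangle
\[ G\to G_{h\T}\xrightarrow{\ a\ }(\Sigma^\lambda G)_{h\T}. \]
Call $G$ \emph{good} if the last two spectra have finitely generated free homotopy in even degrees and finite homotopy in odd degrees, and $\pi_0a$ is a rational isomorphism. For good $G$ put
\[ \chi(G)=\frac{|\coker\pi_0a|\cdot|\ker\pi_{-1}a|}{|\ker\pi_0a|\cdot|\coker\pi_{-1}a|}. \]
For an extension of two good spectra, the boundary maps from odd to even degrees in the homotopy of these orbit spectra vanish. The long exact sequences therefore break into six-term sequences. It follows that the extension is good and that $\chi$ is multiplicative.

Apply this to the circle $\T/C_m$ and the layer $(\Phi^eY)_{hC_{m/e}}$. Its map $a$ is $(\Phi^eY)_{h\T}\to(\Sigma^{\lambda^{m/e}}\Phi^eY)_{h\T}$. Put $d=d_\alpha(e)$, and separate $\Phi^eY$ into its bottom Postnikov section $\Sigma^{-2d}\cO_K$ and the rest.
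\begin{itemize}
\item For the bottom section the odd groups vanish, and $\pi_0a$ is multiplication by $m/e$ from $H_{2d}(B\T;\cO_K)$ to $H_{2d-2}(B\T;\cO_K)$. So $\chi=(m/e)^g$.
\item For the rest, the homotopy orbit spectral sequences lie in odd degrees and collapse. The source and target of $\pi_{-1}a$ have orders $\prod_{i=1}^d|\delta|i^g$ and $\prod_{i=1}^{d-1}|\delta|i^g$. So $\chi=|\delta|d^g$.
\end{itemize}
Thus $G=Y^{C_m}$ is good, and $\chi(G)$ is the stated product. The map $\pi_0a$ is injective. The finite group $\coker\pi_{-1}a$ embeds in $\pi_{-2}G$, which is torsionfree by (a), so it vanishes. Hence $\chi(G)=|\pi_{-1}G|$.
\end{proof}

\section{Slices of THH}\label{sec:slices}

\subsection{The slice tower}
The next lemma is an instance of tilting at a torsion pair \cite{HRS}. Filtrations of Mackey functors are used in a similar way by Hill and Ullman to find the slices of $\Sigma^{\pm1}\m M$; see \cite{Ullman}.

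\begin{lemma}\label{lem:tilt}
Let $X$ be cyclonic, let $V$ be a virtual representation, and put $\m M=\mpi_VX$. Suppose $V\le\nu\le V+1$, and let $D=\{m\mid\nu(m)>V(m)\}$. Then
\[ \tau_{\ge\nu}X=\fib\big(\tau_{\ge V}X\to\Sigma^V(\m M/\Gamma_D\m M)\big). \]
If also $\nu\le\nu'\le V+1$, with corresponding set $D'$, then the cofiber of $\tau_{\ge\nu'}X\to\tau_{\ge\nu}X$ is $\Sigma^V(\Gamma_D\m M/\Gamma_{D'}\m M)$.
\end{lemma}
\begin{proof}
The double coset formula and induction on $m$ show that $\Gamma_D\m M$ is closed under restrictions and transfers. By Lemma \ref{lem:basic}(a) we may assume $V=0$. Let $X'$ be the displayed fiber.

We have $X'\ge0$ and $\mpi_0X'=\Gamma_D\m M$. For $m\in D$, the value of this functor at $C_m$ is spanned by proper transfers. So $X'\ge\nu$ by Lemma \ref{lem:basic}(b).

We have $X/X'<1$ and $\mpi_0(X/X')=\m M/\Gamma_D\m M$. For $m\notin D$, the proper restrictions out of the value at $C_m$ are jointly injective. So $X/X'<\nu$ by Lemma \ref{lem:basic}(c). This proves the first statement, and the second follows from it.
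\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We have $\lceil\lceil j/2\rceil/m\rceil=\lceil\nu_j(m)/2\rceil$. Hence $V_j(m)$ is the greatest odd integer $\le\nu_j(m)$, and $V'_j(m)$ is the greatest even one. Lemma \ref{lem:tilt} gives both formulas for $\cov jX$.

Let $\mu$ agree with $\nu_{j+1}$ on $\Ev_j$ and with $\nu_j$ on $\Od_j$. Then $\mu(m)$ is even exactly for $m\in\Ev_j\cap\Ev_{j+1}$, and
\[ V'_j\le\nu_j\le\mu\le V'_j+1,\qquad V_{j+1}\le\mu\le\nu_{j+1}\le V_{j+1}+1. \]
Lemma \ref{lem:tilt} computes the cofibers of both maps in $\cov{j+1}X\to\tau_{\ge\mu}X\to\cov jX$, and this gives the triangle. Finally, $\nu_j$ and $\nu_{j+1}$ differ only at the divisors $m$ of $j$, where $\nu_j(m)=j/m$. So $\mu=\nu_j$ if $j$ is odd, and $\mu(m)=\nu_{j+1}(m)$ if $j$ is even and $m$ is odd.
\end{proof}

\begin{corollary}\label{cor:even}
Let $X$ be cyclonic. If $\mpi_{\sq n-1}X=0$, then $\cov{2n-1}X=\cov{2n}X=\tau_{\ge\sq n}X$. If also $\mpi_{\sq{n+1}-1}X=0$, then
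\[ \slice{2n}X=\Sigma^{\br n}\tr_n\mpi_{\br n}X=\Sigma^{\sq n}\res_n\mpi_{\sq n}X, \]
and the transfer identifies $(\tr_n\mpi_{\br n}X)(C_m)$ with $\pi_{\br n}^{C_{(m,n)}}X$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:tilt}, all functions between $\sq n-1$ and $\sq n$ define the same cover. These include $\nu_{2n-1}$ and $\nu_{2n}$.

Let $\epsilon$ be the indicator function of the set $D$ of divisors of $n$, and let $D^c$ be its complement. As functions, $\sq{n+1}=\sq n+2\epsilon=\br n+2$. So the map $\cov{2n+1}X\to\cov{2n}X$ can be written as either of
\[ \tau_{\ge\br n+1}X\to\tau_{\ge\br n+1-\epsilon}X,\qquad
\tau_{\ge\sq n+\epsilon}X\to\tau_{\ge\sq n}X. \]
The recursive definition gives $\Gamma_{D^c}\m M=\tr_n\m M$ and $\m M/\Gamma_D\m M=\res_n\m M$. So Lemma \ref{lem:tilt} yields the two formulas. For the last claim, apply Lemma \ref{lem:transfer} to $\Sigma^{-\br n}\slice{2n}X$, which is $\ge2-2\epsilon$.
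\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qrsp}]
Every $\sq n$ is admissible. Combine Theorem \ref{thm:vanishing} with Corollary \ref{cor:even}.
\end{proof}

\subsection{Descent and the filtration on homotopy}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
(a) By Corollary \ref{cor:even} and \eqref{eq:split}, the value is $\prod_{e\mid m'}\pi_{\br{n/e}}^{C_{p^s}}X$. On $C_{p^s}$, the representation $\br{n/e}$ is isomorphic to $k\sq{p^s}$, where $k=n/(ep^s)$. This representation has $d_j=p^{s-j}k$ for $j\le s$, and $\T$ acts trivially on its $C_{p^s}$-fixed points. Apply Theorem \ref{thm:vanishing}.

(b) Let $\alpha$ be admissible and $Y=\Sigma^{-\alpha}\THH(S;\Z_p)$. As functors of $S$, the source and target of $\partial_Y$ have complete filtrations with graded pieces of the form $\pi_{2i}\THH(S;\Z_p)$. So they are sheaves of spectra. Since $\partial_Y$ is surjective, its kernel is its fiber, and is also a sheaf. The same holds for $Y'$. By Lemma \ref{lem:tool} and \eqref{eq:split}, the functor $S\mapsto\pi_\alpha^{C_m}\THH(S;\Z_p)$ is a sheaf of spectra.

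By Theorem \ref{thm:qrsp}, $(\Sigma^{-\sq n}\cov{2n}X)^{C_m}$ is connective. Its odd homotopy groups vanish, and its even ones are the sheaves just considered, with $\alpha=\sq n+2i$. Being the limit of its Postnikov tower, it is a sheaf. The functors $(-)^{C_m}$ jointly detect limits, so $\cov{2n}\THH(-;\Z_p)$ is a sheaf.

Let $\Fil^n$ be its extension to quasisyntomic rings. The formula for the graded pieces follows from (a). On qrsp rings the underlying filtration is the double-speed Postnikov filtration, which gives the comparison with \cite{BMS}. The spectrum $(\cov{2n}X)^{C_m}$ is $2\lceil n/m\rceil$-connective. So the filtration is complete on qrsp rings, and hence on all quasisyntomic rings.

To see that $\Fil^0=\THH(-;\Z_p)$, we need the fixed points of the latter to be sheaves on quasisyntomic rings. By isotropy separation it suffices to know this for the homotopy orbits $\THH(-;\Z_p)_{hC_e}$. The corresponding statement for $\T$-orbits is \cite[Corollary 3.4 and Remark 3.5]{BMS}, and its proof applies equally to finite subgroups; compare \cite{And}.
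\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:borel}]
For $r\ge1$, the $C_{p^r}$-fixed points of $\Sigma^{-\alpha}\widetilde{E\T}\otimes X$ are the $C_{p^{r-1}}$-fixed points of $\Sigma^{-\alpha^{C_p}}X$. The factors with $e>1$ in \eqref{eq:split} are the same as for $X$. So Theorem \ref{thm:vanishing} and Corollary \ref{cor:even} give the first claim.

Under the hypothesis, the classes \eqref{eq:euler} act injectively on the homotopy of the even spectra $X^{h\T}$ and $X^{t\T}$. By the Thom isomorphism, $\mpi_{\alpha-1}X^h=\mpi_{\alpha-1}X^t=0$ for every complex $\alpha$. Here the value at $C_m$ depends only on the $p$-part of $m$. So Corollary \ref{cor:even} applies.

If $S$ is $p$-torsionfree, so are the Nygaard graded pieces, and $\phi^s(\xi)$ acts on them as $p$ times a unit. If $S$ is an $\F_p$-algebra, choose $R$ perfect. Then $\phi^s(\xi)$ is a unit multiple of $\xi=\sigma t$, which is a nonzerodivisor by \S\ref{sub:qrsp}(1). Both classes of rings are stable under quasisyntomic covers. On them, the even homotopy groups of $X^h$ and $X^t$ are cokernels of injective maps of sheaves, so descent follows as in the preceding proof.

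It remains to compute the images. We work with the family $\cF$ of $p$-subgroups and put $\TF(Y)=F(E\cF_+,Y)^\T$, so that $\TF(X^h)=\TC^-$ and $\TF(X^t)=\TP$. Let $Y$ be $X^h$ or $X^t$. We seek the image of $\pi_{2i}\TF(\cov{2n}Y)$ in $\pi_{2i}\TF(Y)$. Put
\[ e_s=\max(\lceil n/p^s\rceil-i,0),\qquad\beta=\sum_{s\ge0}(e_s-e_{s+1})\lambda^{p^s},\qquad\gamma=2i+\beta. \]
Then $\beta$ is an actual representation, and $\gamma=\max(2i,\sq n)$ on powers of $p$.

The cofiber of $\tau_{\ge\gamma}Y\to\tau_{\ge\sq n}Y$ is $<\gamma$, and it vanishes on $C_{p^s}$ whenever $\lceil n/p^s\rceil\ge i$. So it is $<2i$, and we may replace $\cov{2n}Y$ by $\tau_{\ge\gamma}Y$.

For $Z\ge0$, the fiber of $\TF(Z)\to\TF(\Sigma^{\lambda^{p^s}}Z)$ is $\Sigma Z^{C_{p^s}}$, so this map is surjective on $\pi_0$. Apply this once for each summand of $\beta$, starting from $Z=\Sigma^{-\gamma}\tau_{\ge\gamma}Y$. It follows that the desired image is the image of $\pi_0\TF(\Sigma^{-\gamma}Y)$ under $S^0\to S^\beta$. By the Thom isomorphism and \eqref{eq:euler}, this is $\kappa\,t^{n-i}\pi_{2n}\TF(Y)$, as claimed.
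\end{proof}

\subsection{Rings of integers}

\begin{proof}[Proof of Theorem \ref{thm:number}]
If $m\notin\Od_j$, then $\nu_j(m)\ge2$. So $V'_j(e)\ge2$ for all $e\mid m$, and Proposition \ref{prop:number}(b) gives $\pi_{V'_j}^{C_m}X=0$. By induction on $m$ we get $\Gamma_{\Od_j}\mpi_{V'_j}X=0$. Theorem \ref{thm:general} now gives $\cov jX=\tau_{\ge U_j}X$. This spectrum is rationally trivial, again by Proposition \ref{prop:number}(b).

Let $Z=\slice jX$. Then $Z\ge U_j\ge U_{j+1}-2$ and $Z<U_{j+1}$. In the triangle $Z\to X/\cov{j+1}X\to X/\cov jX$, the third term is $<U_{j+1}$. So $\mpi_{U_{j+1}-1}Z$ embeds in $\mpi_{U_{j+1}-1}X$. The former is torsion, and the latter is torsionfree by Proposition \ref{prop:number}(a). Hence $Z=\Sigma^{U_{j+1}-2}\m M_j$ for a Mackey functor $\m M_j$.

For $e\nmid j$ we have $U_j(e)=U_{j+1}(e)$. So Lemma \ref{lem:transfer} gives $\m M_j(C_m)\cong\m M_j(C_h)$, and we may restrict to $C_j$ from now on.

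If $j$ is odd, then $U_{j+1}=U_j+2$ on $C_j$. Thus $\m M_j(C_h)=\pi_{U_j}^{C_h}X$.

If $j$ is even, then $U_{j+1}=U_j+2-\lambda^{j/2}$ on $C_j$. Thus $Z$ vanishes on $C_{j/2}$, so $Z\simeq\Sigma^{\lambda^{j/2}}Z$ and $\m M_j\simeq\Sigma^{-U_j}Z$. We obtain an exact sequence
\[ 0\to\pi_{U_j}^{C_h}\cov{j+1}X\to\pi_{U_j}^{C_h}X\to\m M_j(C_h)\to0. \]
By Lemma \ref{lem:transfer}, the first map is the transfer from $\pi_{U_j}^{C_{(h,j/2)}}X$. Here $(h,j/2)$ is $h$ if $k$ is even, and $h/2$ if $k$ is odd.

For the order, let $k$ be odd and apply Proposition \ref{prop:number}(b) with $\alpha=U_j+1$. Write $c=h/e$. A divisor $e$ with $c$ even occurs for both $C_h$ and $C_{h/2}$, and the ratio of its two factors is $2^g$. A divisor with $c$ odd occurs only for $C_h$. For it $U_j(e)=ck$, so $d_\alpha(e)=(ck+1)/2$.
\end{proof}

\subsection{Prisms}

\begin{proof}[Proof of Theorem \ref{thm:prisms}]
(a) Let $X=\tau_{\ge0}E^h$, so that $\cov jX=\cov jE^h$ for $j\ge0$. By \eqref{eq:euler}, the groups $\pi_1E^{hC_{p^r}}$ and $\pi_0E^{hC_{p^r}}$ are the kernel and cokernel of $\xi\phi(\xi)\cdots\phi^r(\xi)$ on $A$. So the nonzerodivisor condition says that $\mpi_1X=0$. This is necessary for periodicity, since $\cov1X=\tau_{\ge1}X$.

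Conversely, assume $\mpi_1X=0$, and let $\alpha$ be a complex representation of complex dimension $n\ge0$. A Thom class and $\sigma^n$ give a map $E\to\Sigma^{-\alpha}E$ of Borel $E$-modules whose cofiber lies in degrees $\le-2$. Hence $\mpi_kE^h\cong\mpi_{\alpha+k}E^h$ for $k\ge-1$. Taking $\alpha=2$ shows that $\mpi_{-1}E^h=0$. Then, for every such $\alpha$,
\[ \mpi_{\alpha-1}E^h=0,\qquad\mpi_\alpha E^h\cong\m W,\qquad\tau_{\ge\alpha}E^h\simeq\Sigma^\alpha X. \]
Now apply Corollary \ref{cor:even}.

(b) Let $X$ be the genuine $p$-cyclotomic spectrum, and put $F=\fib(E\to E^{tC_p})$. Then $\Psi^{p^r}X=F$ for $r\ge1$, by \S\ref{sub:NS}. In even degrees $\ge0$, the Frobenius of $E$ is $\phi\colon A/\xi\to A/\phi(\xi)$ up to a unit. The odd homotopy groups of $E^{tC_p}$ are the $\phi(\xi)$-torsion of $A$. If $A$ is perfect, then $F$ lies in degrees $\le-3$. So $X=\tau_{\ge0}E^h$ on $p$-subgroups, and (a) applies.

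For the converse, assume only that $\Sigma^2X\simeq\cov1X$ as $X$-modules over $C_p$. Then $\Sigma^2X\to X$ is multiplication by a class $x\in\pi_2^{C_p}X$, and its cofiber is $<1$. The class $x$ acts on $F=\Psi^pX$ through its image in $\pi_2\Phi^pX=\pi_2E$, which we write as $c\sigma$ with $c\in A$. So $c\sigma\colon\pi_kF\to\pi_{k+2}F$ is bijective for $k\ge0$.

By \eqref{eq:NS}, the class $\varphi(c\sigma)\in\pi_2E^{tC_p}$ comes from $\pi_2E^{hC_p}$, so it is divisible by $\xi$. Thus $\phi(c)\in(\xi,\phi(\xi))\subseteq(p,\xi)$, and hence $c^p\in(p,\xi)$. It follows that $\pi_kF=p\,\pi_kF$ for $k\ge2p$. These groups are derived $p$-complete, so they vanish.

Therefore $\phi(\xi)$ is a nonzerodivisor and $\phi\colon A/\xi\to A/\phi(\xi)$ is bijective. In other words, $A\to\phi_*A$ is an equivalence after derived reduction modulo $\xi$. Both sides are derived $\xi$-complete, so $A$ is perfect.
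\end{proof}

\begin{remark}
For a Breuil--Kisin prism, periodicity in (b) fails even without module structures. An equivalence $\Sigma^2X\simeq\cov1X$ of $C_p$-spectra would force $\pi_{2p-1}^{C_p}X=0$. By \eqref{eq:NS}, this gives $A=\phi(A)+\xi^pA+\phi(\xi)A$. Since $\xi^p\in(p,\phi(\xi))$, completeness would make $\phi$ surjective. This is false for $A=W(k)[\![z]\!]$.
\end{remark}

\begin{corollary}\label{cor:converse}
Let $S$ be qrsp and $X=\THH(S;\Z_p)$. If $\cov2X\simeq\Sigma^2X$ as $X$-modules over $C_p$, then $S$ is perfectoid.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:qrsp}, $\cov1X=\cov2X$. On underlying spectra the hypothesis gives $\pi_*X=S[\sigma']$. Lift $\sigma'$ to $\pi_2X^{h\T}$, which it generates, and write $\sigma=b\sigma'$ with $b\in\Prism$. Since $\varphi(\sigma)$ is a unit, so is $\phi(b)$. The Frobenius of $\Prism$ comes from a $\delta$-structure \cite[Theorem 13.1]{BS}, so $b$ is a unit. Hence $X$ realizes the prism $(\Prism,\xi)$. The preceding proof shows that this prism is perfect, so $S=\Prism/\xi$ is perfectoid.
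\end{proof}

\section{Further questions}\label{sec:questions}

\begin{question}
Are the elements $\phi^s(\xi)$ nonzerodivisors in $\Prism$ for every qrsp ring? Theorems \ref{thm:qrsp} and \ref{thm:descent} do not need this, but we have not removed it from Theorem \ref{thm:borel}.
\end{question}

\begin{question}
Theorem \ref{thm:number} gives the orders of the groups $\m M_j(C_m)$. What are their isomorphism types, already for $K=\Q$?
\end{question}

\begin{question}
The filtration of Theorem \ref{thm:descent} is a sheafification of the slice filtration, and in general differs from the slice filtration of $\THH(B;\Z_p)$ itself. Theorem \ref{thm:general} expresses the latter through $RO(\T)$-graded Mackey functors, but does not evaluate them. For $B$ smooth over a perfectoid ring, can the functors $\Gamma_D$ be evaluated on the de Rham--Witt groups of \cite{Sul26}?
\end{question}

\end{document}
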